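\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The Chen--Nie conjecture for BTP manifolds and nilmanifolds]{The Chen--Nie conjecture for Bismut torsion-parallel manifolds and complex nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Chen and Nie on canonical metric connections with constant holomorphic sectional curvature for all Bismut torsion-parallel manifolds, in every dimension and for every such connection. For complex nilmanifolds we remove the hypothesis that $J$ is nilpotent for all connections on or inside the Chen--Nie curve, including the Levi-Civita and Bismut connections. For the other connections only a negative constant is left undecided. If the constant is non-negative, or the connection is the Chern connection, the metric on the nilmanifold need not be assumed invariant.
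\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}

The curvature tensor of a K\"ahler metric can be recovered from its holomorphic sectional curvature. If the latter is constant, the metric is locally that of ${\mathbb C}{\mathbb P}^n$, ${\mathbb C}^n$ or ${\mathbb C}{\mathbb H}^n$. For a non-K\"ahler Hermitian metric only a part of the curvature can be recovered in this way, and the search for space forms has been guided by the following conjecture.

\begin{conjecture}\label{conj1}
A compact Hermitian manifold whose Chern (or Levi-Civita) connection has constant holomorphic sectional curvature $c$ is K\"ahler if $c\neq0$, and that connection is flat if $c=0$.
\end{conjecture}

For the Chern connection this holds for surfaces \cite{BG,ADM}, and recently it was proved for threefolds \cite{QT,ChenLi,CZ3}. However, Qin and Tian \cite{QT} have found counterexamples with $c=0$ in each dimension $n\geq7$. Their examples are balanced and have trivial canonical bundle. So it is of interest to know in which classes of manifolds the conjecture survives.

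The Chern, Bismut and Levi-Civita connections $\nabla^c$, $\nabla^b$, $\nabla$ belong to the family of {\em canonical metric connections}
$$ D^r_s=(1-s)\Big(\frac{1+r}{2}\nabla^c+\frac{1-r}{2}\nabla^b\Big)+s\nabla,\qquad (r,s)\in\Omega=\{s\neq1\}\cup\{(0,1)\}. $$
The holomorphic sectional curvature of $D^r_s$ depends on $(r,s)$ only through the number
$$ \chi=\frac14\big((1-r+rs)^2+s^2\big). $$
We have $\chi=0$ only for the Chern connection, while $\chi=\frac12$ for $\nabla$ and $\chi=1$ for $\nabla^b$. The set $\Gamma=\{\chi=1\}$ is the {\em Chen--Nie curve}. The work of Chen and Nie on surfaces \cite{CN} led to the following statement, formulated in \cite[Conjecture 5]{CZ}.

\begin{conjecture}[Chen--Nie]\label{conj2}
Let $(M^n,g)$ be a compact Hermitian manifold on which $D^r_s$ has constant holomorphic sectional curvature $c$. If $c\neq0$, then $g$ is K\"ahler. If $c=0$ and $(r,s)\notin\Gamma$, then $D^r_s$ is flat.
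\end{conjecture}

A Hermitian metric is {\em Bismut torsion-parallel} (BTP) if the torsion of $\nabla^b$ is $\nabla^b$-parallel. It is {\em balanced} if its K\"ahler form satisfies $d\omega^{n-1}=0$. Chen and Zheng \cite[Theorem 7]{CZ} proved Conjecture \ref{conj2} for three classes: invariant metrics on nilmanifolds whose complex structure $J$ is nilpotent in the sense of \cite{CFGU}, non-balanced BTP manifolds, and balanced BTP threefolds. They asked whether the hypothesis on $J$ can be dropped.

Balanced BTP manifolds of higher dimension have since been treated for two connections. The Chern case was settled by Q.~Wang and Zheng \cite{WZ4,WZ}, and for $c\neq0$ independently by H.~Wang \cite{HW}. The Bismut case with $c\neq 0$ follows from a theorem of Chen and Zheng on Hermitian connections with parallel torsion \cite{CZpar}. For invariant metrics on nilmanifolds with arbitrary $J$, the Chern case is due to Li and Zheng \cite{LZ}. Conjecture \ref{conj2} is also known for compact locally conformally K\"ahler manifolds \cite{ChenLi}, and for unimodular Lie algebras with an abelian ideal of codimension two \cite{CZ2}.

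In this article we settle the BTP case completely, and we extend the result on nilmanifolds to arbitrary complex structures and, in part, to arbitrary metrics.

\begin{theorem}\label{main}
Let $(M^n,g)$ be a connected Hermitian manifold such that $D^r_s$ has constant holomorphic sectional curvature $c$ for some $(r,s)\in\Omega$.

\smallskip
{\rm (1)} Let $M=\Lambda\backslash G$, where $G$ is a simply connected nilpotent Lie group with any left-invariant complex structure $J$ and $\Lambda$ is a lattice. The metric $g$ is not assumed to be invariant. Then $c\leq0$. If $c=0$, then $G$ is a complex Lie group and $g$ is left-invariant and Chern flat; if in addition $D^r_s\neq\nabla^c$, then $(M,g)$ is a flat complex torus. Moreover, $c=0$ in each of the following cases:
\begin{itemize}
\item[(a)] $D^r_s$ is the Chern connection;
\item[(b)] $g$ is left-invariant and $\chi\leq1$;
\item[(c)] $g$ is left-invariant and the center of the Lie algebra of $G$ contains a non-zero $J$-invariant subspace.
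\end{itemize}

\smallskip
{\rm (2)} Let $g$ be BTP and not K\"ahler. No compactness or completeness is assumed. Then $c=0$, and one of the following holds:
\begin{itemize}
\item[(i)] $D^r_s$ is the Chern connection, and $g$ is balanced and Chern flat;
\item[(ii)] $(r,s)\in\Gamma$, and $g$ is not balanced.
\end{itemize}
\end{theorem}

By part (2), {\em Conjecture \ref{conj2} holds for every BTP manifold.} Both alternatives occur: (i) on quotients of $SO(3,{\mathbb C})$, and (ii) on the standard Hopf manifolds \cite{CZ}. What is new here, as far as we know, is the balanced case in dimension $n\geq4$ for all $\chi>0$, except for $\chi=1$, $c\neq0$. This includes the Levi-Civita connection. Our proof treats all the cases together and uses no classification of BTP manifolds.

A nilpotent $J$ satisfies condition (c), so part (1) contains \cite[Theorem 7(1)]{CZ}. (The finite quotients allowed there are finitely covered by some $\Lambda\backslash G$, by \cite{Wilson,Auslander}.) Case (b) answers the question of Chen and Zheng for the Levi-Civita connection, for all connections on $\Gamma$, and for the Gauduchon connections $D^r_0$ with $-1\leq r\leq3$. Case (a) extends the theorem of Li and Zheng to all Hermitian metrics.

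Part (1) falls short of the full conjecture for invariant metrics in one case. We do not exclude $c<0$ when $\chi>1$ and the center contains no complex line.

For part (2) we regard the Chern torsion as a complex Lie bracket, and decompose the tangent space under a maximal torus of its unitary automorphism group. Two ingredients have close precedents in \cite{CZpar}, where the holonomy group is used: a vector of weight zero forces $c=0$, and linear relations imposed by the torsion give quadratic relations for the curvature. Part (1) rests on three Bochner-type statements, which are proved in Section 3.

\section{Preliminaries}

We follow the conventions of \cite{CZ}. The metric $g=\langle\,,\rangle$ is extended complex bilinearly, and $(X,Y)=\langle X,\overline Y\rangle$ denotes the Hermitian product of vectors of type $(1,0)$. Let $T$ be the Chern torsion, and let $R^c$, $R^b$, $R^D$ be the curvatures of $\nabla^c$, $\nabla^b$, $D=D^r_s$. Under a unitary frame $e$ we write
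$$T(e_i,e_k)=\sum_jT^j_{ik}e_j,\qquad R_{i\bar jk\bar\ell}=(R(e_i,\overline e_j)e_k,e_\ell),\qquad |T|^2=\sum_{i,j,k}|T^j_{ik}|^2.$$
For $X$, $Y$ of type $(1,0)$ put
$$ L_XY=T(X,Y),\qquad \tau(X)=L_X^\ast X, $$
where $\ast$ is the adjoint. Since $L_XX=0$, the vector $\tau(X)$ is orthogonal to $X$. Gauduchon's torsion $1$-form $\eta$ has components $\eta_i=\sum_kT^k_{ki}$, so
\begin{equation}\label{xi}
\eta(Z)=-\tr L_Z=(Z,\xi),\qquad\mbox{where}\quad \xi=\sum_k\tau(e_k).
\end{equation}
The metric is balanced exactly when $\eta=0$. As in \cite{CZ}, for fixed $i,j,k,\ell$ we abbreviate
$$ w=\sum_p T^p_{ik}\overline{T^p_{j\ell}},\quad v^j_i=\sum_pT^j_{ip}\overline{T^k_{\ell p}},\quad v^\ell_k=\sum_pT^\ell_{kp}\overline{T^i_{jp}},\quad v^\ell_i=\sum_pT^\ell_{ip}\overline{T^k_{jp}},\quad v^j_k=\sum_pT^j_{kp}\overline{T^i_{\ell p}}. $$
By \cite[(5)]{CZ}, every Hermitian metric satisfies
\begin{equation}\label{HD}
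R^D_{X\bar XX\bar X}=R^c_{X\bar XX\bar X}-\chi\,|\tau(X)|^2 .
\end{equation}
The holomorphic sectional curvature is $H^D(X)=R^D_{X\bar XX\bar X}/|X|^4$. Polarizing, $H^D\equiv c$ is equivalent to
\begin{equation}\label{polar}
R^c_{i\bar jk\bar\ell}+R^c_{k\bar ji\bar\ell}+R^c_{i\bar\ell k\bar j}+R^c_{k\bar\ell i\bar j}
=2c(\delta_{ij}\delta_{k\ell}+\delta_{i\ell}\delta_{kj})+\chi(v^j_i+v^\ell_k+v^\ell_i+v^j_k).
\end{equation}

Indices after a comma denote covariant derivatives for $\nabla^c$. For a function $u$ we write $u_{i\bar j}=\partial\overline\partial u(e_i,\overline e_j)$ and $\Delta u=\sum_ku_{k\bar k}$. Three standard formulas will be needed. The first Bianchi identity $T^\ell_{ik,\bar j}=R^c_{k\bar ji\bar\ell}-R^c_{i\bar jk\bar\ell}$ contracts to
\begin{equation}\label{bianchi}
\sum_kR^c_{k\bar ji\bar k}=\sum_kR^c_{i\bar jk\bar k}-\eta_{i,\bar j}.
\end{equation}
If $M$ is compact and $\alpha$ is a $(1,0)$-form, Stokes' theorem gives
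\begin{equation}\label{stokes}
\int_M\sum_k\alpha_{k,\bar k}\,dv=\int_M\sum_k\alpha_k\overline{\eta_k}\,dv.
\end{equation}
If $X$ is a holomorphic vector field and $u=|X|^2$, then
\begin{equation}\label{bochner}
u_{Y\bar Y}=|\nabla^c_YX|^2-R^c_{Y\bar YX\bar X}.
\end{equation}

Next we turn to BTP metrics. The torsions of $\nabla^b$ and $\nabla^c$ determine each other algebraically, so the BTP condition is equivalent to $\nabla^bT=0$. The following formulas are \cite[Lemmas 14 and 10]{CZ}. They are local, and the first is based on the curvature identities of Zhao and Zheng \cite{ZZ}.

\begin{lemma}\label{btp}
If $g$ is BTP and $H^D\equiv c$, then under any unitary frame
\begin{align}
R^b_{i\bar jk\bar\ell}&=\frac c2(\delta_{ij}\delta_{k\ell}+\delta_{i\ell}\delta_{kj})-\frac12w+\frac{\chi-3}4(v^j_i+v^\ell_k)+\frac{\chi+1}4(v^\ell_i+v^j_k),\label{Rb}\\
R^c_{i\bar jk\bar\ell}&=R^b_{i\bar jk\bar\ell}+w+v^j_i+v^\ell_k-v^\ell_i.\label{Rc}
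\end{align}
\end{lemma}

In particular $R^b_{i\bar jk\bar\ell}=R^b_{k\bar\ell i\bar j}$. For orthogonal unit vectors $X$, $Y$, formula (\ref{Rb}) reads
\begin{align}
R^b_{X\bar XX\bar X}&=c+(\chi-1)|\tau(X)|^2,\label{A}\\
R^b_{X\bar XY\bar Y}&=\frac c2-\frac12|L_XY|^2+\frac{\chi-3}2\re(\tau(X),\tau(Y))+\frac{\chi+1}4\big(|L_X^\ast Y|^2+|L_Y^\ast X|^2\big),\label{B}\\
R^b_{X\bar YY\bar X}&=\frac c2+\frac12|L_XY|^2+\frac{\chi+1}2\re(\tau(X),\tau(Y))+\frac{\chi-3}4\big(|L_X^\ast Y|^2+|L_Y^\ast X|^2\big).\label{C}
\end{align}
When $c=0$, the last two formulas hold for all $X$ and $Y$.

The next fact is known (see \cite{ZZ}), and we include the short proof.

\begin{lemma}\label{jacobi}
On a BTP manifold, $T$ is a complex Lie bracket on each $T^{1,0}_pM$.
\end{lemma}

\begin{proof}
Let $X,Y,Z$ be of type $(1,0)$, and let ${\mathcal J}$ be the cyclic sum of $T(X,T(Y,Z))$. By \cite[(1)]{CZ} we have $\nabla^c_XY=\nabla^b_XY+L_XY$. Since $\nabla^bT=0$,
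$$(\nabla^c_XT)(Y,Z)=L_XT(Y,Z)-T(L_XY,Z)-T(Y,L_XZ)={\mathcal J}.$$
As $R^c$ is of type $(1,1)$, the first Bianchi identity says that the cyclic sum of $(\nabla^c_XT)(Y,Z)+T(T(X,Y),Z)$ is zero. That is, $3{\mathcal J}-{\mathcal J}=0$.
\end{proof}

We will also use a topological remark.

\begin{lemma}\label{euler}
If $W\subset T^{1,0}_pM$ is a non-zero complex subspace with $\tau(W)\subset W$, then $\tau(Z)=0$ for some unit vector $Z\in W$.
\end{lemma}

\begin{proof}
Let $m=\dim W$. We have $\tau(e^{\sqrt{-1}\theta}Z)=\tau(Z)$ and $\tau(Z)\perp Z$. So $\tau$ defines a continuous section of the orthogonal complement in $W$ of the tautological line bundle over ${\mathbb P}(W)$. This bundle has rank $m-1$ and total Chern class $(1-h)^{-1}$, where $h$ is the hyperplane class. Its Euler class $h^{m-1}$ is not zero, so the section vanishes somewhere.
\end{proof}

Finally, for nilmanifolds we need \cite[Theorem 1.3]{Salamon}.

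\begin{theorem}[Salamon]\label{salamon}
A nilpotent Lie group with a left-invariant complex structure has a left-invariant $(1,0)$-coframe $\varphi_1,\ldots,\varphi_n$ such that $d\varphi_1=0$ and each $d\varphi_i$ lies in the ideal generated by $\varphi_1,\ldots,\varphi_{i-1}$.
\end{theorem}

As noted in \cite{BDV}, it follows that $\varphi_1\wedge\cdots\wedge\varphi_n$ is closed, hence holomorphic.

\section{Holomorphic vector fields and volume forms}

In this section $(M^n,g)$ is a compact connected Hermitian manifold, with no homogeneity assumed. The first proposition is a Hermitian version of Berger's argument at an extremum of the length of a Killing field. Compare also Milnor's observation that central elements of a metric Lie algebra have non-negative sectional curvature \cite{Milnor}.

\begin{proposition}\label{lower}
Let $X\not\equiv0$ be a holomorphic vector field, and let $p$ be a maximum point of $|X|$. Then $H^D(X_p)\geq0$ in each of the following cases:
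\begin{itemize}
\item[(a)] $\chi=0$;
\item[(b)] $\chi\leq1$ and $\re X$ is a Killing field;
\item[(c)] both $\re X$ and $\re(\sqrt{-1}X)$ are Killing fields.
\end{itemize}
\end{proposition}

\begin{proof}
Put $u=|X|^2$. At $p$ we have $du=0$ and $u_{X\bar X}\leq0$. By (\ref{HD}) and (\ref{bochner}),
\begin{equation}\label{atmax}
u^2H^D(X)\geq|\nabla^c_XX|^2-\chi|\tau(X)|^2\qquad\mbox{at }p.
\end{equation}
This proves (a). Now let $x=X+\overline X$ be Killing. For $Y$ of type $(1,0)$ we have $[x,Y]=\nabla^c_xY-\nabla^c_YX-L_XY$, because $X$ is holomorphic and $T$ has no $(1,1)$-part. So the Killing equation gives
$$ (\nabla^c_YX+L_XY,Z)+(Y,\nabla^c_ZX+L_XZ)=0 $$
for all $Y$, $Z$ of type $(1,0)$. Take $Z=X$. Since $(\nabla^c_YX,X)=Y(u)=0$ at $p$, we get
\begin{equation}\label{killing}
\nabla^c_XX=-\tau(X)\qquad\mbox{at }p.
\end{equation}
The right side of (\ref{atmax}) is then $(1-\chi)|\tau(X)|^2$, which proves (b). In case (c), equation (\ref{killing}) also holds for $\sqrt{-1}X$. This substitution changes the sign of the left side and preserves the right side. Hence $\tau(X)=0$ at $p$, and (c) follows.
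\end{proof}

The opposite inequality comes from a holomorphic volume form. For the Chern connection the next proposition is known; see Balas \cite{Balas} and Broder and Tang \cite{BT}.

\begin{proposition}\label{upper}
Let $\Phi$ be a nowhere vanishing holomorphic $n$-form on $M$, and put $f=\log|\Phi|^2$. If $H^D\equiv c$, then
$$ n(n+1)\,c\int_Me^{2f}dv=-\int_Me^{2f}\Big(|2\partial f-\eta|^2+\chi\big(|T|^2+|\eta|^2\big)\Big)dv. $$
Hence $c\leq0$. If $c=0$ and $\chi>0$, then $g$ is K\"ahler and flat. If $c=0$ and $\chi=0$, then $\eta=2\partial f$.
\end{proposition}

\begin{proof}
The first Chern Ricci curvature is $\sum_kR^c_{i\bar jk\bar k}=f_{i\bar j}$. Set $i=j$, $k=\ell$ in (\ref{polar}), sum, and use (\ref{bianchi}). This gives
$$ n(n+1)c=2\Delta f-\sum_k\eta_{k,\bar k}-\chi\big(|T|^2+|\eta|^2\big). $$
Applying (\ref{stokes}) to $\alpha=e^{2f}(2\partial f-\eta)$, we find
$$ \int_Me^{2f}\Big(2\Delta f-\sum_k\eta_{k,\bar k}\Big)dv=\int_Me^{2f}\sum_k(2f_k-\eta_k)(\overline{\eta_k}-2f_{\bar k})\,dv=-\int_Me^{2f}|2\partial f-\eta|^2dv. $$
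The formula follows. The remaining claims are immediate, since a K\"ahler metric with zero holomorphic sectional curvature is flat.
\end{proof}

When $\chi=c=0$ the metric need not be Chern flat, by the examples of \cite{QT}. The following weaker statement will be enough for nilmanifolds.

\begin{proposition}\label{parallel}
If $M$ has trivial canonical bundle and the Chern holomorphic sectional curvature of $g$ vanishes, then every holomorphic vector field on $M$ is $\nabla^c$-parallel.
\end{proposition}

\begin{proof}
Let $\Phi$ and $f$ be as above, so that $\eta=2\partial f$. By (\ref{bianchi}) and its conjugate,
$$\sum_kR^c_{k\bar ji\bar k}=\sum_kR^c_{i\bar kk\bar j}=-f_{i\bar j}.$$
Contracting (\ref{polar}) over $k=\ell$ then gives $\sum_kR^c_{k\bar ki\bar j}=f_{i\bar j}$.

Let $X$ be holomorphic and $u=|X|^2$. By (\ref{bochner}) we have $\Delta u=|\nabla^cX|^2-X(\overline Xf)$. Formula (\ref{stokes}) for $\alpha=e^{2f}\partial u$ shows that $\int_Me^{2f}\Delta u\,dv=0$. Therefore
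\begin{equation}\label{int1}
\int_Me^{2f}|\nabla^cX|^2dv=\int_Me^{2f}X(\overline Xf)\,dv.
\end{equation}

The Lie derivative ${\mathcal L}_X\Phi$ is a holomorphic $n$-form, so it equals $\kappa\Phi$ for a constant $\kappa$. Also ${\mathcal L}_X\overline\Phi=0$. As $\int_M{\mathcal L}_X(\Phi\wedge\overline\Phi)=0$, we get $\kappa=0$. Now $e^fdv$ is a constant multiple of $\Phi\wedge\overline\Phi$. Hence $\int_MX(\psi)\,e^fdv=0$ for every smooth function $\psi$. Taking $\psi=e^f\,\overline Xf$, we see that the right side of (\ref{int1}) equals $-\int_Me^{2f}|Xf|^2dv\leq 0$. So $\nabla^cX=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[{\bf Proof of Theorem \ref{main} for nilmanifolds}]
The coframe of Theorem \ref{salamon} descends to $M$, and $\varphi_1\wedge\cdots\wedge\varphi_n$ is a holomorphic volume form. So $c\leq0$ by Proposition \ref{upper}.

Let $x\neq0$ be a central element of the Lie algebra. The corresponding left-invariant field descends to $M$. Its flow on $G$ consists of left translations, so it preserves $J$ and every left-invariant metric. Thus $X=x-\sqrt{-1}Jx$ is a holomorphic vector field on $M$, and $\re X$ is Killing if $g$ is left-invariant. In case (c) we choose $x$ so that $Jx$ is central as well; then $\re(\sqrt{-1}X)=Jx$ is also Killing. In each of the cases (a), (b), (c), Proposition \ref{lower} gives $c\geq0$. Hence $c=0$.

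It remains to describe $g$ when $c=0$. If $\chi>0$, then $g$ is K\"ahler and flat by Proposition \ref{upper}. So for every $\chi$ the Chern holomorphic sectional curvature vanishes, and Proposition \ref{parallel} applies.

Let $\varepsilon_1,\ldots,\varepsilon_n$ be the frame dual to $\varphi$, and let $E_k$ be the subbundle spanned by $\varepsilon_{k+1},\ldots,\varepsilon_n$, with $E_n=0$. By Theorem \ref{salamon}, $\overline\partial\varphi_i$ lies in the ideal generated by $\varphi_1,\ldots,\varphi_{i-1}$. Dually, $E_k$ is a holomorphic subbundle, and $\varepsilon_k$ gives a holomorphic section of $T^{1,0}M/E_k$. Let $X_k$ be the orthogonal projection of $\varepsilon_k$ onto $E_k^\perp$.

We claim that all $X_k$ are $\nabla^c$-parallel, and argue by descending induction. Suppose that $X_{k+1},\ldots,X_n$ are parallel. They span $E_k$, so $E_k^\perp$ is a parallel, hence holomorphic, subbundle. The projection identifies it holomorphically with $T^{1,0}M/E_k$. So $X_k$ is a holomorphic vector field, and it is parallel by Proposition \ref{parallel}. This proves the claim, and $g$ is Chern flat.

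Write $X_k=\sum_\ell a_{k\ell}\varepsilon_\ell$, where $a_{kk}=1$ and $a_{k\ell}=0$ for $\ell<k$. Since $X_k$ is holomorphic,
$$ 0=[\overline\varepsilon_j,X_k]^{1,0}=\sum_\ell\overline\varepsilon_j(a_{k\ell})\,\varepsilon_\ell+\sum_\ell a_{k\ell}\,[\overline\varepsilon_j,\varepsilon_\ell]^{1,0}. $$
Integrate the coefficients of this identity against an invariant volume form of $M$. As $G$ is unimodular, each $\overline\varepsilon_j(a_{k\ell})$ has integral zero. The matrix of integrals of the $a_{k\ell}$ is triangular and invertible. Hence $[\overline\varepsilon_j,\varepsilon_\ell]^{1,0}=0$ for all $j,\ell$, and by conjugation $[\overline\varepsilon_j,\varepsilon_\ell]=0$. So $G$ is a complex Lie group.

The fields $\varepsilon_i$ are now holomorphic, hence parallel. Thus the functions $(\varepsilon_i,\varepsilon_j)$ are constant, which means that $g$ is left-invariant. Also $T(\varepsilon_i,\varepsilon_j)=-[\varepsilon_i,\varepsilon_j]$. If $\chi>0$, then $T=0$, so $G$ is abelian and $(M,g)$ is a flat complex torus.
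\end{proof}

The proof of part (2) takes place in a single tangent space.

\begin{proof}[{\bf Proof of Theorem \ref{main} for BTP manifolds}]
Fix $p\in M$, and write $V=T^{1,0}_pM$ and $R=R^b$. Since $T$ is parallel and $g$ is not K\"ahler, $T\neq0$ on $V$.

Let $K$ be the identity component of the compact group of unitary transformations of $V$ that preserve $T$, and let ${\mathfrak k}$ be its Lie algebra. As $\nabla^bT=0$, we have $R(x,y)\in{\mathfrak k}$ for real tangent vectors $x,y$. So for $X,Y\in V$ we have $R(X,\overline Y)\in{\mathfrak k}_{\mathbb C}\subset\operatorname{End}(V)$ and $R(X,\overline X)\in\sqrt{-1}\,{\mathfrak k}$. By (\ref{Rb}), the tensor $R_{i\bar jk\bar\ell}$ is $K$-invariant.

Choose a maximal abelian subalgebra ${\mathfrak t}\subset{\mathfrak k}$ and put ${\mathfrak a}=\sqrt{-1}\,{\mathfrak t}$. The elements of ${\mathfrak a}$ are commuting Hermitian derivations of $T$. They give an orthogonal decomposition $V=\bigoplus V_\mu$ into weight spaces, with $\mu\in{\mathfrak a}^\ast$. For $X\in V_\mu$,
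$$ L_XV_\nu\subset V_{\nu+\mu},\qquad L_X^\ast V_\nu\subset V_{\nu-\mu},\qquad\tau(X)\in V_0. $$
The torus $\exp{\mathfrak t}$ multiplies $X$ by scalars of modulus one, so $R(X,\overline X)$ commutes with ${\mathfrak t}$. By maximality, $R(X,\overline X)\in{\mathfrak a}$. For unit vectors $X\in V_\mu$ and $Y\in V_\nu$, the symmetry $R_{X\bar XY\bar Y}=R_{Y\bar YX\bar X}$ therefore gives
$$ R_{X\bar XY\bar Y}=\nu\big(R(X,\overline X)\big)=\mu\big(R(Y,\overline Y)\big). $$
This number depends only on $\mu$ and $\nu$; call it $q(\mu,\nu)$. The function $q$ is symmetric, and in each variable it respects all linear relations among the weights. In particular, $q(\mu,0)=0$ if $0$ is a weight.

\smallskip
\noindent{\em Step 1: some weight vector $X$ has $\tau(X)\neq0$.}
Suppose not. Then (\ref{A}) gives $q(\mu,\mu)=c$ for every weight $\mu$. Assume that $L_X\neq0$ for some unit vector $X\in V_\mu$ with $\mu\neq0$. The operator $L_X$ shifts weights by $\mu$, so it is nilpotent. Applying it repeatedly to a weight vector outside its kernel, we find a unit vector $Y\in V_\nu$ with
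$$ Y=L_XW\quad\mbox{for some }W\in V_{\nu-\mu},\qquad L_XY=0. $$
Then $L_X^\ast Y\neq0$ and $(Y,X)=(W,\tau(X))=0$. By (\ref{B}),
$$ q(\mu,\nu)=\frac c2+\frac{\chi+1}4\big(|L_X^\ast Y|^2+|L_Y^\ast X|^2\big)>\frac c2. $$
On the other hand $\nu-\mu$ is a weight, so $c=q(\nu-\mu,\nu-\mu)=2c-2q(\mu,\nu)$. This is a contradiction. Hence $T(V_\mu,V)=0$ for all $\mu\neq0$.

For $Z,W\in V_0$ we have $(T(Z,W),Z)=(W,\tau(Z))=0$. Polarizing in $Z$ gives $T(V_0,V_0)=0$. So $T=0$, contrary to our assumption.

\smallskip
\noindent{\em Step 2: $c=0$ and $\chi\leq1$, and $g$ is balanced if $\chi<1$.}
Take $X$ as in Step 1 and put $Z_0=\tau(X)$. Since $(L_XZ_0,X)=|Z_0|^2\neq 0$, we have
\begin{equation}\label{Z0}
Z_0\in V_0,\qquad L_{Z_0}\neq0.
\end{equation}
In particular $V_0\neq0$. Lemma \ref{euler} gives a unit vector $Z\in V_0$ with $\tau(Z)=0$. By (\ref{A}), $c=q(0,0)=0$.

Assume now that $\chi\neq1$. Then (\ref{A}) shows that $\tau(Z)=0$ for every $Z\in V_0$. Let $e$ be a unitary basis of weight vectors. Put $X=e_k$ and $Y=Z\in V_0$ in (\ref{B}), and sum over $k$. The left side is zero, and $|L_Z^\ast|=|L_Z|$ for the Hilbert--Schmidt norm. We obtain
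\begin{equation}\label{zero}
(1-\chi)\,|L_Z|^2=(1+\chi)\sum_k|L_{e_k}^\ast Z|^2\qquad\mbox{for all }Z\in V_0.
\end{equation}
Taking $Z=Z_0$ shows that $\chi<1$.

The vector $\xi$ in (\ref{xi}) lies in $V_0$. By Lemma \ref{jacobi}, $(T(X,Y),\xi)=-\tr\,[L_X,L_Y]=0$, so $L_X^\ast\xi=0$ for all $X\in V$. Then (\ref{zero}) gives $L_\xi=0$, and $|\xi|^2=-\tr L_\xi=0$. Thus $g$ is balanced.

\smallskip
If $\chi=1$ and $g$ is not balanced, we are in case (ii). So from now on we assume that $c=0$, $\xi=0$ and $\chi\leq1$, and we must show that (i) holds.

\smallskip
\noindent{\em Step 3: two trace identities.}
Let $E\subset V$ be a $K$-invariant subspace and $F=E^\perp$. Choose a unitary basis adapted to $V=E\oplus F$, with indices $i,j$ in $E$ and $\alpha,\beta$ in $F$. Put
$$ A=\sum\big(|T^j_{i\alpha}|^2+|T^\beta_{i\alpha}|^2\big),\qquad B=\sum|T^\alpha_{ij}|^2+\sum|T^i_{\alpha\beta}|^2,\qquad\xi_E=\sum_i\tau(e_i), $$
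where each term is summed over the indices that occur in it. Then
$$ \sum_{i,\alpha}|L_{e_i}e_\alpha|^2=A,\qquad\sum_{i,\alpha}\big(|L_{e_i}^\ast e_\alpha|^2+|L_{e_\alpha}^\ast e_i|^2\big)=A+B,\qquad\sum_\alpha\tau(e_\alpha)=-\xi_E. $$
The algebra ${\mathfrak k}_{\mathbb C}$ preserves $F$, so
\begin{equation}\label{cross}
R_{X\bar YY\bar X}=0\qquad\mbox{for }X\in E,\ Y\in F.
\end{equation}
Summing (\ref{C}) over $X=e_i$ and $Y=e_\alpha$, we get
\begin{equation}\label{split}
(1-\chi)A+(3-\chi)B+2(1+\chi)|\xi_E|^2=0.
\end{equation}
All three terms are non-negative, so each of them vanishes.

Next let $P=\sum_kR(e_k,\overline e_k)$, the sum being over a unitary basis of $V$. It commutes with $K$. Using a basis of weight vectors, we see that $P\in{\mathfrak a}$. Summing (\ref{B}) and using $\xi=0$ gives
\begin{equation}\label{P}
(PX,X)=\frac{\chi-1}4|L_X|^2+\frac{\chi+1}4\sum_k|L_{e_k}^\ast X|^2,\qquad\tr P=\frac\chi2|T|^2.
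\end{equation}

\smallskip
\noindent{\em Step 4: $\chi\neq1$.}
Suppose that $\chi=1$, and let $N=\ker P$. This subspace is $K$-invariant, and it contains $V_0$ because $P\in{\mathfrak a}$. By (\ref{P}), $N$ is the orthogonal complement of $T(V,V)$. That is, $L_X^\ast Z=0$ for all $X\in V$ and $Z\in N$. As the kernel of a derivation, $N$ is a subalgebra, so $T(N,N)=0$.

Let $Z\in N$. Both $L_Z$ and $L_Z^\ast$ vanish on $N$. For $X\in N^\perp$, equations (\ref{C}) and (\ref{cross}) give $|L_ZX|=|L_Z^\ast X|$. So $L_Z$ is a normal operator. By Lemma \ref{jacobi} the operators $L_Z$, $Z\in N$, commute. Hence $V$ is the orthogonal sum of their joint eigenspaces.

We have $kL_Zk^{-1}=L_{kZ}$ for $k\in K$, so $K$ permutes these finitely many eigenspaces. Being connected, it preserves each of them. Let $E$ be one of them, on which $L_Z=\lambda(Z)\,\mathrm{Id}$. By (\ref{split}) we have $\xi_E=0$, so
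$$ 0=(Z,\xi_E)=-\lambda(Z)\dim E. $$
Thus $L_Z=0$ for all $Z\in N$, which contradicts (\ref{Z0}).

\smallskip
\noindent{\em Step 5: $\chi=0$.}
We now know that $\chi<1$. By (\ref{split}), every $K$-invariant subspace $E$ has $A=B=0$. In other words, $V=E\oplus E^\perp$ is a direct sum of ideals.

Suppose that $P$ has an eigenvalue $\lambda\neq0$, with eigenspace $E$. Since $P$ is a derivation, it acts as $2\lambda$ on $T(E,E)\subset E$, so $T(E,E)=0$. Therefore $T(E,V)=0$ and $T(V,V)\subset E^\perp$. By (\ref{P}) we get $(PX,X)=0$ for $X\in E$, a contradiction. Hence $P=0$. Taking the trace gives $\chi|T|^2=0$, so $\chi=0$ and $D^r_s=\nabla^c$.

\smallskip
\noindent{\em Step 6: $g$ is Chern flat.}
This is the case treated in \cite{WZ}; we finish it here for completeness. With $c=\chi=0$, Lemma \ref{btp} gives
\begin{equation}\label{final}
4R^c_{i\bar jk\bar\ell}=2w+v^j_i+v^\ell_k-3v^\ell_i+v^j_k.
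\end{equation}
By Step 5, $V$ is an orthogonal direct sum of $K$-irreducible ideals. It suffices to show that the right side of (\ref{final}) vanishes on each non-abelian summand $E$.

The derived algebra and the radical of $E$ are $K$-invariant, so $E$ is semisimple. Its simple ideals are $K$-invariant too, so $E$ is simple. Hence ${\mathfrak k}_{\mathbb C}$ acts on $E$ by inner derivations, and non-trivially. The set of $X\in E$ with $L_X|_E\in{\mathfrak k}_{\mathbb C}|_E$ is thus a non-zero invariant subspace, so it is all of $E$. Since ${\mathfrak k}_{\mathbb C}$ is closed under adjoints, each $X\in E$ determines a unique $X^\ast\in E$ with $L_X^\ast=L_{X^\ast}$.

By Schur's lemma, $(X,Y)$ is a positive multiple of $\tr(L_XL_Y^\ast)$ on $E$. Therefore $(X^\ast,Y^\ast)=(Y,X)$. Also $T(X,Y)^\ast=T(Y^\ast,X^\ast)$, and so $(L_X^\ast Y)^\ast=L_Y^\ast X$. Write $L_i=L_{e_i}$ for a unitary basis of $E$. Directly from the definitions,
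$$ w=(L_j^\ast L_ie_k,e_\ell),\qquad v^\ell_i=(L_iL_j^\ast e_k,e_\ell). $$
By the identities just obtained and Lemma \ref{jacobi},
$$ v^j_k=(L_\ell^\ast e_i,L_k^\ast e_j)=(L_j^\ast e_k,L_i^\ast e_\ell)=v^\ell_i,\qquad
v^\ell_k=(T(e_k,L_j^\ast e_i),e_\ell)=([L_i,L_j^\ast]e_k,e_\ell)=v^\ell_i-w. $$
Conjugating the last identity and exchanging $i\leftrightarrow j$, $k\leftrightarrow\ell$ gives $v^j_i=v^\ell_i-w$ as well. Substituting into (\ref{final}), we get $R^c=0$. So (i) holds, and the proof of Theorem \ref{main} is complete.
\end{proof}

\end{document}
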